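\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{itemsep=0pt,topsep=2pt,label={(\alph*)}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\SP}{\#\mathrm{P}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\GM}{\mathit{GM}}
\newcommand{\Rank}{\mathit{ColexRank}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\defproblem}[2]{\begin{center}\fbox{\begin{minipage}{0.62\textwidth}#1\par\smallskip #2\end{minipage}}\end{center}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}

\title{Hardness of Colexicographic Ranking of Lyndon Words and of\\ Decoding the Grandmama de Bruijn Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

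\begin{abstract}
Lyndon words of length $n$ can be ranked in lexicographic order in polynomial time, and this gives a polynomial-time decoder for the lexicographically minimal de Bruijn sequence. We show that both tasks become intractable when words are compared from right to left. Over every fixed alphabet with at least two letters, ranking Lyndon words or necklaces in colexicographic order is $\SP$-complete, and unranking them is $\SP$-hard. This answers a question of Gabric and Sawada in the negative, unless $\FP=\SP$. The de Bruijn sequence associated with this order, known as the Grandmama sequence, has a linear-time successor rule. We prove that locating a given word in it is $\SP$-hard, and so is computing its $k$-th symbol. All of this follows from one result: counting the Lyndon words with a given length and a given suffix is $\SP$-hard. Finally, we show that even lexicographic ranking is $\SP$-complete for Lyndon words of fixed content over an unbounded alphabet.
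\end{abstract}

\section{Introduction}
Let $\Sigma=\{0,\ldots,\sigma-1\}$, where $\sigma\ge2$. A word over $\Sigma$ is a \emph{necklace} if none of its cyclic rotations is lexicographically smaller. A necklace that is not a power of a shorter word is a \emph{Lyndon word}. Every necklace is a power of a unique Lyndon word, its \emph{root}; see \cite{Lothaire}. For instance, $001011$ is a Lyndon word, and $001001$ is a necklace with root $001$.

A \emph{de Bruijn sequence} of order $n$ is a cyclic word that contains each word of $\Sigma^n$ exactly once. Fredricksen and Maiorana \cite{FM} obtained such a sequence by listing the necklaces of length $n$ in lexicographic order and concatenating their roots. Dragon, Hernandez, Sawada, Williams and Wong \cite{Grandmama} proved that the same recipe works for the \emph{colexicographic} (colex) order, which compares two words at the last position where they differ. They named the result the \emph{Grandmama sequence}; we denote it by $\GM_n$. For $\sigma=2$ and $n=4$, the two sequences are
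$$0\;0001\;0011\;01\;0111\;1\qquad\text{and}\qquad \GM_4=0\;0001\;01\;0011\;0111\;1.$$
Both are easy to generate. In particular, $n$ consecutive symbols of $\GM_n$ determine the next one in $O(n)$ time~\cite{Grandmama}.

\paragraph{Problem definitions and previous results.}
For a Lyndon word $\lambda$, let $\Rank(\lambda)$ be its position in the colex list of Lyndon words of length $|\lambda|$.

\defproblem{\textbf{Problem 1.} Colex ranking of Lyndon words}{Find $\Rank(\lambda)$ for a given Lyndon word $\lambda$.}

\noindent
\emph{Unranking} is the inverse task of recovering $\lambda$ from its length and rank.

\begin{example}
The colex list of binary Lyndon words of length $6$ is
$$000001,\ 000101,\ 001101,\ 000011,\ 001011,\ 000111,\ 010111,\ 001111,\ 011111.$$
Hence $\Rank(001101)=3$, whereas the lexicographic rank of this word is $6$.
\end{example}

For $w\in\Sigma^n$, let $\pos(w)$ be the position at which $w$ starts in $\GM_n$. For example, $\pos(0011)=8$ in the binary case.

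\defproblem{\textbf{Problem 2.} Decoding the Grandmama sequence}{Find $\pos(w)$ for a given word $w\in\Sigma^n$.}

Kociumaka, Radoszewski and Rytter \cite{KRR} solved the lexicographic versions of both problems in $O(n^2\log\sigma)$ time. They also gave polynomial-time algorithms for unranking and for finding the $k$-th symbol of the lexicographic sequence. Kopparty, Kumar and Saks \cite{KKS} independently ranked and unranked necklaces in polynomial time.

In colex order, necklaces and Lyndon words can be listed in constant amortized time \cite{SWW,GS}. Gabric and Sawada \cite{GS} ask whether they can also be ranked and unranked efficiently. They note that this would likely lead to an efficient decoder for the Grandmama sequence.

\paragraph{Our model of computations.}
The alphabet size $\sigma$ is an arbitrary constant, except in Section~\ref{sec:content}. Lengths of words are given in unary, and ranks and positions in binary. Hardness and completeness refer to deterministic polynomial-time Turing reductions. We reduce from counting the perfect matchings of a graph, which is $\SP$-hard by Valiant's theorem \cite{Valiant}. A $\SP$-hard problem has no polynomial-time algorithm unless $\FP=\SP$, and this equality would imply $\mathrm{P}=\mathrm{NP}$.

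\paragraph{Our results.}
For every $\sigma\ge2$, we prove that Problem~1 is $\SP$-complete and that unranking is $\SP$-hard (Theorems~\ref{thm:rank} and~\ref{thm:unrank}). The same holds for necklaces, and for every efficiently comparable order that keeps words with a common suffix together. We then prove that Problem~2 is $\SP$-hard, as is computing a single symbol of $\GM_n$ from its position (Theorems~\ref{thm:decode} and~\ref{thm:symbol}). Thus the colex counterpart of each of the four tasks from \cite{KRR} listed above has a polynomial-time algorithm if and only if $\FP=\SP$. We also show that lexicographic ranking is $\SP$-complete when the number of occurrences of each letter is prescribed and the alphabet is part of the input (Theorem~\ref{thm:content}).

\paragraph{Related work.}
Lexicographic ranking has been simplified \cite{SW} and extended to binary necklaces of fixed density \cite{HS}, to bracelets \cite{Bracelets}, and to fixed content over a fixed alphabet \cite{Multi}. Decoding has been extended to bounded-weight de Bruijn sequences \cite{GIJS}. Goldberg and Sipser \cite{GoS} showed that ranking can be $\SP$-hard for a language in $\mathrm{P}$, using a language designed to encode computations. For sequences generated by maximal-length linear feedback shift registers, decoding is a discrete logarithm problem, while the $k$-th symbol is easy to compute. We know of no earlier NP-hardness or $\SP$-hardness result for decoding any of the standard de Bruijn sequences.

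Several of our tools are borrowed. The prefix code of Fact~\ref{fct:code} underlies the automata in \cite{KRR,KKS}. Reductions by interpolation go back to Valiant \cite{Valiant2}. Grouping words by the relative order of their letters is the viewpoint of quasisymmetric functions; see \cite{GR}. The signs in Section~\ref{sec:match} play the same role as those in Ryser's formula for the permanent \cite{Ryser}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} collects facts about words. In Section~\ref{sec:comb} we state the main lemma, on counting Lyndon words with a given suffix, and deduce the results on ranking. Sections~\ref{sec:weights}--\ref{sec:match} prove that lemma. Section~\ref{sec:debruijn} treats the Grandmama sequence, and Section~\ref{sec:content} treats fixed content.

\section{Preliminaries}\label{sec:prelim}
We work with several ordered alphabets. We write $w[i]$ for the $i$-th letter of a word $w$ and $w_{(i)}$ for its prefix of length $i$. The symbol $<$ denotes lexicographic order, in which a proper prefix of a word precedes that word. The largest letter of $\Sigma$ is denoted by $z$.

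We write $x\succ y$ if neither word is a prefix of the other and $x>y$. This relation is transitive. A nonempty word $w$ is a \emph{prenecklace} if each suffix $s$ of $w$ either is a prefix of $w$ or satisfies $s\succ w$. Equivalently, prenecklaces are the nonempty prefixes of necklaces. A prenecklace starts with its smallest letter.

\begin{fact}[see \cite{Lothaire,Duval,Cattell}]\label{fct:known}
\leavevmode
\begin{enumerate}
\item A nonempty word $w$ is a Lyndon word if and only if $s\succ w$ for each proper nonempty suffix $s$ of $w$.
\item For Lyndon words $f$ and $g$, the word $fg$ is a Lyndon word if and only if $f<g$.
\item A word $u$ is a prenecklace if and only if it is a prefix of $\lambda\lambda\lambda\cdots$ for a Lyndon word $\lambda$ with $|\lambda|\le|u|$. This $\lambda$ is unique. Let $\nxt(u)$ be the letter that follows the prefix $u$ in $\lambda\lambda\lambda\cdots$. For a letter $c$, the word $uc$ is a prenecklace if and only if $c\ge\nxt(u)$, and a Lyndon word if and only if $c>\nxt(u)$.
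\end{enumerate}
\end{fact}

The next two facts are also familiar. We prove them in the form needed here.

\begin{fact}\label{fct:pad}
The following hold for words over $\Sigma$.
\begin{enumerate}
\item If $x$ is a prenecklace, $x[1]\ne z$ and $M\ge|x|$, then $xz^M$ is a Lyndon word.
\item If $us$ is a necklace, $s$ is nonempty and $u$ contains a nonzero letter, then $0^{|u|}s$ is a Lyndon word.
\end{enumerate}
\end{fact}
\begin{proof}
(a) We check the condition of Fact~\ref{fct:known}(a). It holds for suffixes starting with $z$, and for suffixes $sz^M$ with $s\succ x$. In the remaining case, $s$ is both a proper suffix and a prefix of $x$, say $x=st$. Then $x$ has period $|t|$, so $t$ contains a letter other than $z$. Hence $z^M\succ t$ and $sz^M\succ x$.

(b) The necklace $us$ ends with a nonzero letter. It starts with a longest run of zeros, and this run is shorter than $u$. Therefore each proper nonempty suffix of $0^{|u|}s$ reaches a nonzero letter earlier than the whole word does.
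\end{proof}

For a prenecklace $x$, define
$$C(x)=\{x_{(j-1)}c\;:\;1\le j\le|x|,\ c\text{ is a letter greater than }x[j]\}.$$
No element of $C(x)$ is a prefix of another, so each word of $C(x)^*$ has a unique factorization into elements of $C(x)$, which we call \emph{code words}. Note that $s\succ x$ if and only if $s$ starts with a code word.

\begin{fact}\label{fct:code}
A word belongs to $C(x)^*$ if and only if each of its nonempty suffixes $s$ satisfies $s\succ x$.
\end{fact}
\begin{proof}
If the condition holds, we can remove code words from the left until nothing remains. Conversely, each nonempty suffix of a word in $C(x)^*$ starts with a word $x[i]\cdots x[j-1]c$, where $i\le j$ and $c>x[j]$. This word is greater than $x[i]\cdots x[j]$, which is at least $x_{(j-i+1)}$ because $x$ is a prenecklace.
\end{proof}

\section{Combinatorics of Colexicographic Ranking}\label{sec:comb}
For $m\ge1$ and $s\in\Sigma^*$, let
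$$N(m,s)=|\{u\in\Sigma^m: us\text{ is a Lyndon word}\}|.$$
We call the pair $(m,s)$ \emph{padded} if $s$ contains a letter other than $z$ and ends with at least $(m+|s|)/2$ letters $z$. In that case no word $us$ with $|u|=m$ is a proper power, so $N(m,s)$ also counts the necklaces of this form.

A \emph{suffix order} consists of a linear order on each set $\Sigma^n$, with comparisons computable in polynomial time, in which the words with any given suffix are consecutive. Examples are the colex order and the binary reflected Gray code order, taken with the last letter changing least often.

\begin{fact}\label{fct:ends}
Fix a suffix order. For a padded pair $(m,s)$, one can decide in polynomial time whether $N(m,s)>0$. If so, one can also find the first and the last Lyndon word of length $m+|s|$ with suffix $s$.
\end{fact}
\begin{proof}
Let $n=m+|s|$. By Fact~\ref{fct:pad}(b), a nonempty word $s'$ is a suffix of some Lyndon word of length $n$ if and only if $0^{n-|s'|}s'$ is a Lyndon word. We extend $s$ to the left one letter at a time. Among the letters that pass this test, we always take the one whose interval of words comes first, or always the one whose interval comes last.
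\end{proof}

Lyndon words with a given \emph{prefix} can be counted in polynomial time \cite{KRR}. Our main lemma shows that suffixes behave differently.

\begin{lemma}\label{lem:main}
For every $\sigma\ge2$, computing $N(m,s)$ for padded pairs $(m,s)$ is $\SP$-hard.
\end{lemma}

We first derive its consequences for ranking.

\begin{theorem}\label{thm:rank}
For every $\sigma\ge2$ and every suffix order, in particular the colex order, ranking Lyndon words is $\SP$-complete. So is ranking necklaces.
\end{theorem}
\begin{proof}
A rank counts words with a property decidable in polynomial time, so it is a $\SP$ function. For a padded pair with $N(m,s)>0$, the ranks of the two words from Fact~\ref{fct:ends} differ by $N(m,s)-1$. This holds both among Lyndon words and among necklaces. Now apply Lemma~\ref{lem:main}.
\end{proof}

\begin{theorem}\label{thm:unrank}
For every $\sigma\ge2$ and every suffix order, finding the $k$-th Lyndon word of length $n$ is $\SP$-hard. So is finding the $k$-th necklace.
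\end{theorem}
\begin{proof}
The length of either list is at most $\sigma^n$ and is given by a classical formula. Binary search in the list computes a rank with $O(n)$ unranking queries.
\end{proof}

The proof of Lemma~\ref{lem:main} has three steps. First, we simulate a large alphabet whose letters carry weights in a finite field. Second, we extract the moments of a statistic of prenecklaces that depends on the positions of their letters. Third, we combine these moments to give some letters arbitrary position-dependent weights, which is enough to count perfect matchings.

Throughout Sections~\ref{sec:weights}--\ref{sec:match}, $q>\sigma$ is a prime and $\zeta$ generates the multiplicative group of $\F_q$. A quantity defined over an alphabet $\Gamma$ is called \emph{accessible} if it can be computed in time polynomial in $q$ and $|\Gamma|$, given an oracle for $N$ on padded pairs. We often recover a polynomial over $\F_q$ from its values by interpolation. It always has at most three variables and degree less than $q$ in each of them.

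\section{Simulating Weighted Alphabets}\label{sec:weights}
Let $\Gamma$ be a finite ordered alphabet with weights $\omega:\Gamma\to\F_q$. The weight $\omega(u)$ of a word is the product of the weights of its letters. For $\beta\in\Gamma$ and $n\ge1$, let
$$P_n(\beta)=\sum_{\substack{u\in\Gamma^n\\ u\beta\text{ is a prenecklace}}}\omega(u).$$

\begin{lemma}\label{lem:weights}
If $q>n+1$, then $P_n(\beta)$ is accessible.
\end{lemma}

We shall represent letters by code words, and weights by their lengths. Take integers $l_1,\ldots,l_h$ with $l_1\ge4$ and $l_{i+1}\ge l_i+2$. Let $\alpha\in\Sigma^{l_h}$ have the letter $0$ at positions $1$ and $2$, the letter $z-1$ at positions $l_1,\ldots,l_h$, and the letter $z$ elsewhere. The factor $00$ occurs in $\alpha$ only at the start, so $\alpha$ is a prenecklace.

We regard $C=C(\alpha)$ as an alphabet, ordered lexicographically. From largest to smallest, it consists of $\sigma-1$ words of length $1$, then $\sigma-1$ words of length $2$, and then one word of each length $l_1,\ldots,l_h$. Every code word ends with a nonzero letter. In a concatenation of code words, $00$ occurs exactly at the starts of the code words of length at least $4$. In this section, $|\cdot|$ measures the length of a word in letters of $\Sigma$.

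\begin{example}
For $\sigma=2$, $l_1=4$ and $l_2=6$, we get $\alpha=001010$ and $C=\{1>01>0011>001011\}$.
\end{example}

\begin{lemma}\label{lem:sim}
Let $\beta\in C$ with $|\beta|\ge4$, let $m\ge1$, and let $M=m+|\beta|+|\alpha|$. The number of words $u\in C^*$ such that $|u|=m$ and $u\beta$ is a prenecklace over $C$ equals
$$N(m,\beta z^M)-N(m,\beta z^M\alpha z^{2M}).$$
Both pairs in this formula are padded.
\end{lemma}
\begin{proof}
The total lengths are at most $2M$ and exactly $4M$, so the pairs are padded.

Let $u\in\Sigma^m$ and $x=u\beta$. If $x$ is not a prenecklace, neither term counts $u$. Otherwise $x$ starts with $0$, and $f=xz^M$ and $g=\alpha z^{2M}$ are Lyndon words by Fact~\ref{fct:pad}(a). The first term then counts $u$, and the second does so if and only if $f<g$. The word $x$ is not a prefix of $\alpha$, because it contains $00$ at a position other than the first. If $\alpha\succ x$, or if $\alpha$ is a prefix of $x$, then $f<g$. If $x\succ\alpha$, then $f>g$. Hence the difference counts the words $u$ for which $x$ is a prenecklace and $x\succ\alpha$.

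Suppose that $x$ has these two properties. We check that $s\succ\alpha$ for each nonempty suffix $s$ of $x$. For suffixes of $\beta$ this follows from Fact~\ref{fct:code}. A longer suffix $s$ contains $00$ at a position other than the first, so it is not a prefix of $\alpha$. Either $s\succ x$ or $s$ is a prefix of $x$, and in both cases $s\succ\alpha$. Thus $x\in C^*$ by Fact~\ref{fct:code}. The factor $00$ at the start of $\beta$ begins a code word, so $u\in C^*$. For words in $C^*$, the relation $\succ$ is the same over $C$ as over $\Sigma$. Therefore $x$ is a prenecklace over $C$.

Conversely, suppose that $u\in C^*$ and that $x$ is a prenecklace over $C$. Then $x\succ\alpha$. The first code word of $x$ is at most $\beta$, so $x$ starts with $00$. A suffix $s$ that starts strictly inside a code word has a nonzero letter among its first two, so $s\succ x$. The other suffixes satisfy the prenecklace condition by assumption. Hence $x$ is a prenecklace over $\Sigma$.
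\end{proof}

The code words of lengths $1$ and $2$ are unwanted, and we add further code words to cancel them. Let $\kappa=q-\sigma+1$. For $1\le i\le2\kappa$, choose $l_i\in[2qi,2qi+q)$ so that $\zeta^{l_i}=\zeta^2$ for $i\le\kappa$ and $\zeta^{l_i}=\zeta$ for $i>\kappa$. Let $S$ be the set of code words of length at most $l_{2\kappa}$. We call them \emph{short}.

Let $\gamma=(\gamma_1,\ldots,\gamma_\ell)$ be a nonempty sequence of positive integers whose sum $\|\gamma\|$ is at most $n$. Define two power series over $\F_q$:
$$H_\gamma(X)=\sum_{\substack{c_1<\cdots<c_\ell\\ c_i\in S}}X^{\gamma_1|c_1|+\cdots+\gamma_\ell|c_\ell|},
\qquad
T_\gamma(X)=\sum_{\substack{t_1<\cdots<t_\ell\\ t_i\in S^*}}X^{\gamma_1|t_1|+\cdots+\gamma_\ell|t_\ell|}.$$
The first is a polynomial. Put $\Delta=\prod_{j=1}^n(1-H_{(j)})^n$, and note that $\Delta(0)=1$.

\begin{lemma}\label{lem:tails}
We have $\Delta(\zeta)=1$, and $\Delta T_\gamma$ is a polynomial of degree at most $\deg\Delta$. The value of the rational function $T_\gamma$ at $\zeta$ is $1$ if $\ell=1$, and $0$ otherwise.
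\end{lemma}
\begin{proof}
First we show that $H_\gamma(\zeta)=0$. Exactly $q$ short words $c$ have $\zeta^{|c|}=\zeta^2$, and they are consecutive in $S$. The other $q$ short words have $\zeta^{|c|}=\zeta$. The terms that use $j\ge1$ words of the first kind fall into classes of $\binom qj$ equal terms. The remaining $\binom q\ell$ terms are also equal to each other. These binomial coefficients vanish in $\F_q$, since $1\le j\le\ell<q$. In particular, $\Delta(\zeta)=1$.

Let $U_\gamma$ be the part of $T_\gamma$ in which $t_1$ is nonempty. Grouping $t_1,\ldots,t_\ell$ by their first code words gives
$$U_\gamma=\sum H_{(\|\gamma^1\|,\ldots,\|\gamma^k\|)}\,T_{\gamma^1}\cdots T_{\gamma^k},$$
where the sum is over all ways to cut $\gamma$ into nonempty consecutive pieces $\gamma^1,\ldots,\gamma^k$. Moreover, $T_\gamma=U_\gamma+U_{(\gamma_2,\ldots,\gamma_\ell)}$, where the last term is $1$ if $\ell=1$.

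The term of $U_\gamma$ with $k=1$ is $H_{(\|\gamma\|)}T_\gamma$. Hence $(1-H_{(\|\gamma\|)})T_\gamma=1$ if $\ell=1$. If $\ell>1$, then $(1-H_{(\|\gamma\|)})T_\gamma$ is a sum of products of the displayed form, in which $\|\gamma^i\|<\|\gamma\|$ for all $i$ and $\sum_i\|\gamma^i\|\le\|\gamma\|$. Induction on $\|\gamma\|$ now gives three conclusions.
\begin{enumerate}
\item The product $T_\gamma\prod_{j=1}^n(1-H_{(j)})^{\lfloor\|\gamma\|/j\rfloor}$ is a polynomial, and so is $\Delta T_\gamma$.
\item The rational function $T_\gamma$ has degree at most $0$. Indeed, the longest short word is unique, so $1-H_{(\|\gamma\|)}$ has degree exactly $\|\gamma\|\,l_{2\kappa}$. No factor $H$ on the right side has larger degree.
\item The value $T_\gamma(\zeta)$ is as stated, because every factor $H$ vanishes at $\zeta$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:weights})]
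We may assume that all weights are nonzero. Otherwise, we give the letters of weight zero a common variable weight and interpolate from $n+1$ nonzero values of it.

For the $i$-th largest letter $c$ of $\Gamma$, choose an integer $o(c)\in[2q(2\kappa+i),\,2q(2\kappa+i)+q)$ with $\zeta^{o(c)}=\omega(c)$. Put
$$L=1+\deg\Delta+n\max_c o(c),\qquad l_{2\kappa+i}=L+o(c).$$
This completes the list of lengths $l_i$. We identify $c$ with the code word of length $L+o(c)$. The identification preserves the order of $\Gamma$, and all these code words are smaller than the short ones.

Let $G(X)$ be the generating function, reduced modulo $q$, of the numbers in Lemma~\ref{lem:sim} for $m\ge1$. A prenecklace $u\beta$ over $C$ must start with a letter of $\Gamma$. Hence it has the form
$$c_1t_1c_2t_2\cdots c_jt_j\beta,\qquad c_i\in\Gamma,\quad t_i\in S^*.$$
Whether a word of this form is a prenecklace depends only on $c_1,\ldots,c_j$ and on the relative order of $t_1,\ldots,t_j$, including equalities. Indeed, only suffixes starting with a letter of $\Gamma$ matter. Each $t_i$ is followed by a letter smaller than all short words, so the first pair of unequal $t_i$'s met in a comparison decides it according to their lexicographic order.

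The tuples $(t_1,\ldots,t_j)$ with a given relative order have generating function $T_\gamma$, where $\gamma$ lists the multiplicities of their distinct entries in increasing order. Therefore
$$G(X)=\sum_{j\ge1}X^{jL}F_j(X),$$
where $F_j$ is a sum of terms $X^{o(c_1)+\cdots+o(c_j)}T_\gamma(X)$ with $\|\gamma\|=j$. There is one term for each choice of letters and relative order that gives prenecklaces. By Lemma~\ref{lem:tails}, $\Delta F_j$ is a polynomial of degree less than $L$ for $j\le n$. At $X=\zeta$, only the relative order $t_1=\cdots=t_j$ contributes. This is the relative order of $j$ empty words, so $F_n(\zeta)=P_n(\beta)$.

Lemma~\ref{lem:sim} gives $G$ modulo $X^{(n+1)L}$ with polynomially many oracle queries of polynomial size. Once the rational functions $F_1,\ldots,F_{j-1}$ are known, we subtract their contributions from $G$ and obtain $F_j$ modulo $X^L$. This determines the polynomial $\Delta F_j$. After $n$ rounds we evaluate $\Delta F_n$ at $\zeta$.
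\end{proof}

\section{Extracting Moments}\label{sec:moments}
If $b^-$ is the letter just below $b$, then Fact~\ref{fct:known}(c) shows that $P_n(b)-P_n(b^-)$ is the total weight of the prenecklaces $u$ of length $n$ with $\nxt(u)=b$. Those containing $b$ only once have a simple description.

\begin{lemma}\label{lem:split}
Let $b$ be a letter of an ordered alphabet.
\begin{enumerate}
\item If the words $v$ and $\mu$ do not contain $b$, then $vb\mu$ is a Lyndon word if and only if $vb$ is a Lyndon word and $\mu\in C(vb)^*$.
\item The prenecklaces $u$ that satisfy $\nxt(u)=b$ and contain $b$ exactly once are the words $vb\mu v$, where $vb\mu$ is a Lyndon word as in (a).
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use Fact~\ref{fct:known}(a). A proper suffix starting inside $vb$ differs from $vb\mu$ no later than at its own letter $b$. The conditions for these suffixes therefore say that $vb$ is a Lyndon word. A suffix $s$ of $\mu$ contains no $b$, so $s\succ vb\mu$ is equivalent to $s\succ vb$. Now apply Fact~\ref{fct:code}.

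(b) Let $\lambda$ be the Lyndon word associated with $u$ in Fact~\ref{fct:known}(c). The two conditions say that $\lambda$ contains $b$ once and that the prefix $ub$ of $\lambda\lambda\cdots$ ends at the second $b$.
\end{proof}

Let $\Gamma$ be a nonempty ordered alphabet, and let $b$ be a new letter above all of $\Gamma$. Take independent indeterminates $\omega(c)$ for $c\in\Gamma$ and $W(c)$ for $c\in\Gamma\cup\{b\}$. Define
$$A(v)=\sum_{j=1}^{|v|}\omega(v_{(j-1)})\,W(v[j]),
\qquad
Q=\sum_v\frac{\omega(v)^2}{1-A(v)-\omega(v)W(b)},$$
where $v$ ranges over the empty word and the prenecklaces over $\Gamma$. Let $Q_n$ be the homogeneous part of degree $n$ of the power series $Q$.

\begin{lemma}\label{lem:Q}
If $q>n+2$, then the value of $Q_n$ at any point over $\F_q$ is accessible.
\end{lemma}
\begin{proof}
Fix the values of all $\omega(c)$ and $W(c)$. Immediately above each letter $c\in\Gamma\cup\{b\}$ we insert an interval of \emph{dummy} letters, of total weight $g_c$. Working from the largest letter down, we choose $g_c\in\F_q$ so that all the letters above $c$, other than $b$, have total weight $W(c)$. Given a nonzero $\delta\in\F_q$, we let this interval consist of $R_c$ letters of weight $\delta$, where $0\le R_c<q$ and $R_c=g_c/\delta$ in $\F_q$.

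Over the enlarged alphabet, $P_{n+1}(b)-P_{n+1}(b^-)$ is a polynomial in the weight of $b$. Let $Z(\delta)$ be its linear coefficient. It is accessible by Lemma~\ref{lem:weights} and interpolation. It is the total weight, with the factor for $b$ omitted, of the words $vb\mu v$ of length $n+1$ described in Lemma~\ref{lem:split}. We split these words into two classes.

Suppose first that $v$ contains no dummy letter. Then $vb$ is a Lyndon word exactly when $v$ is empty or a prenecklace. The words of $C(vb)$ that have length $j$ and avoid $b$ have total weight $\omega(v_{(j-1)})W((vb)[j])$. Hence this class contributes exactly $Q_n$, for every $\delta$.

Now suppose that $v$ contains a dummy letter. This letter occurs at least twice in $vb\mu v$. Say that two words have the same \emph{pattern} if they differ by an order-preserving renaming of the dummy letters within each interval. Membership in the present class depends only on the pattern. Consider a pattern with $k\le n$ occurrences of dummy letters, which uses $\ell_c$ distinct letters from the interval above $c$. Its contribution is a constant multiple of
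$$\delta^k\prod_c\binom{R_c}{\ell_c}=\delta^k\prod_c\binom{g_c/\delta}{\ell_c}.$$
The binomial coefficients on the right are polynomials in $g_c/\delta$ over $\F_q$, because $\ell_c<q$. Since $\sum_c\ell_c<k$, the contribution is a polynomial in $\delta$ of degree at most $n$ with no constant term.

Thus $Z(\delta)$ is a polynomial of degree at most $n$ with constant term $Q_n$. We interpolate it from $n+1$ nonzero values of $\delta$.
\end{proof}

Next we isolate the words $v$ of one size. Fix a positive integer $\theta$. Give each letter $c\in\Gamma$ a \emph{cost} $e(c)\in\{1,\ldots,\theta\}$ and a \emph{value} $w(c)\in\F_q$. The cost of a word is the sum of the costs of its letters. For $k\ge0$, define the moment
$$\Phi_k=\sum_{\substack{v\text{ is a prenecklace}\\ e(v)=\theta}}\Biggl(\sum_{j=1}^{|v|}\zeta^{e(v_{(j-1)})}\,w(v[j])\Biggr)^{k}.$$

\begin{lemma}\label{lem:moments}
If $q>8(k+1)\theta^3$, then $\Phi_k$ is accessible.
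\end{lemma}
\begin{proof}
Let $J=k\theta+2$ and $D=(J+k)(\theta+1)$, so that $D\le4(k+1)\theta^2$. Substitute
$$\omega(c)=(\zeta X)^{e(c)},\qquad W(c)=Y\,w(c)\quad(c\in\Gamma),\qquad W(b)=Y'.$$
The coefficient of $Y^k(Y')^{J-2}$ in $Q$ becomes
$$\binom{k+J-2}{k}\sum_v(\zeta X)^{Je(v)}\Biggl(\sum_{j=1}^{|v|}(\zeta X)^{e(v_{(j-1)})}w(v[j])\Biggr)^k.$$
In the term for $v$, the exponents of $X$ lie between $Je(v)$ and $(J+k)e(v)$. Since $J>k\theta$, all of them lie in $[J\theta,J\theta+J)$ if $e(v)=\theta$, and none of them does otherwise. The coefficients with exponents in this range therefore add up to $\binom{k+J-2}{k}\zeta^{J\theta}\,\Phi_k$. The factor in front of $\Phi_k$ is nonzero, as $k+J-2<q$.

A word of cost $\theta$ has at most $\theta$ letters, so these terms all come from $Q_0+\cdots+Q_D$. After the substitution, that sum is a polynomial in $X,Y,Y'$ of degree at most $D\theta<q$ in each variable. Since $q>D+2$, we can evaluate it by Lemma~\ref{lem:Q} and interpolate.
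\end{proof}

\section{Counting Perfect Matchings}\label{sec:match}
Consider a simple graph with vertices $1,\ldots,r$, where $r=2d$, and with a nonempty edge set $E$. Put
$$\ell=d^2+2r+1,\qquad B=\ell+1,\qquad\theta=\ell B^2+rB+(r+1),\qquad K=r\theta,$$
and assume that $q>8(K+1)\theta^3$. This lower bound is a polynomial in $r$. We construct an alphabet whose moments determine the number of perfect matchings modulo $q$. It has three kinds of letters:
\begin{center}
\begin{tabular}{l|c|c}
 & cost & value\\ \hline
the \emph{separator} $a$ & $B^2+1$ & $0$\\
\emph{plain} letters & $B^2$ & $0$\\
\emph{probes} & $B^2+B$ & specified below
\end{tabular}
\end{center}
A word of cost $\theta$ has fewer than $B$ letters. For each of its prefixes, the three base-$B$ digits of the cost are therefore the length, the number of probes and the number of separators. In particular, the whole word has $r$ probes, $r+1$ separators and $d^2$ plain letters.

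For each edge $\varepsilon\in E$ and each subset $V\subseteq\varepsilon$, we create plain letters labelled $V$: one if $|V|$ is even, and $q-1$ if $|V|$ is odd. Let $y_1,\ldots,y_h$ be all the plain letters, with labels $V_1,\ldots,V_h$. Then $h=2q|E|$. Below, $[\,\cdot\,]$ around a statement is $1$ if the statement holds and $0$ otherwise. For every set $I$ of vertices, we have in $\F_q$
\begin{equation}\label{eq:edge}
|\{i: I\subseteq V_i\}|=\sum_{\varepsilon\in E}\ \sum_{I\subseteq V\subseteq\varepsilon}(-1)^{|V|}=[I\in E].
\end{equation}

The probes form intervals $G_0,\ldots,G_h$, and the alphabet is ordered as follows:
$$a<G_0<y_1<G_1<y_2<\cdots<y_h<G_h.$$
Set $V_0=V_{h+1}=\emptyset$ and $\varphi_g(j)=[j\in V_g]-[j\in V_{g+1}]$ for $0\le g\le h$ and $1\le j\le r$. Then
\begin{equation}\label{eq:tele}
\sum_{g=0}^h\varphi_g(j)=0,\qquad\sum_{g\,:\,G_g>y_i}\varphi_g(j)=[j\in V_i].
\end{equation}

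The elements $\zeta^0,\ldots,\zeta^{\theta-1}$ are distinct. Let $f_g=\sum_kf_{g,k}X^k$ be the polynomial of degree less than $\theta$ such that, for $0\le t<\theta$,
$$f_g(\zeta^t)=\begin{cases}\varphi_g(j)&\text{if }t\equiv(j-1)B+(j+1)\pmod{B^2}\text{ with }1\le j\le r,\\ 0&\text{otherwise.}\end{cases}$$
The first case describes the cost of a prefix with $j-1$ probes and $j+1$ separators. Choose a list $\mathcal L_g$ of elements of $\F_q$ such that
\begin{equation}\label{eq:list}
\sum_{w\in\mathcal L_g}w^k=k!\,f_{g,k}\qquad\text{for }0\le k\le K,
\end{equation}
where $0^0=1$. To find it, solve this Vandermonde system for the multiplicities of the elements $0,1,\ldots,K$, and represent each multiplicity by an integer in $[0,q)$.

Finally, let $R\ge1$ be a parameter. The interval $G_g$ consists of $R$ consecutive \emph{copies} of $\mathcal L_g$. Each entry of each copy is a separate probe, whose value is that entry. For this alphabet, let
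$$\Psi(R)=\sum_{k=0}^K\frac{\Phi_k}{k!}.$$

\begin{lemma}\label{lem:match}
$\Psi(R)$ is a polynomial in $R$ over $\F_q$ of degree at most $r$. Its coefficient of $R^r$ is $d!$ times the number of perfect matchings.
\end{lemma}
\begin{proof}
Group the words of cost $\theta$ into classes, where two words are equivalent if they differ by an order-preserving renaming of the copies within each $G_g$. Equivalent words contribute equally to $\Psi(R)$. A class that uses $\ell_g$ copies from each $G_g$ has $\prod_g\binom R{\ell_g}$ members, and $\sum_g\ell_g\le r$. This proves the first assertion. The coefficient of $R^r$ comes from the classes in which no two of the $r$ probe occurrences lie in the same copy. Each such class is counted with the factor $1/\prod_g\ell_g!$.

Such a class is specified by three things. The first is its \emph{skeleton}, obtained by replacing each probe with the name $G_g$ of its interval. The second is a linear order on the occurrences of each name. The third is an entry of $\mathcal L_g$ for each occurrence of $G_g$. The first two determine whether the words are prenecklaces, so we may sum over the entries freely.

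Suppose that the $j$-th probe lies in $G_{g_j}$ and follows a prefix of cost $t_j$. By the multinomial theorem and \eqref{eq:list},
$$\sum_{w_1\in\mathcal L_{g_1}}\cdots\sum_{w_r\in\mathcal L_{g_r}}\ \sum_{k=0}^K\frac1{k!}\Bigl(\sum_{j=1}^r\zeta^{t_j}w_j\Bigr)^k
=\sum_{k_1+\cdots+k_r\le K}\ \prod_{j=1}^rf_{g_j,k_j}\zeta^{t_jk_j}
=\prod_{j=1}^rf_{g_j}(\zeta^{t_j}).$$
The last step uses $\deg f_g<\theta$ and $K=r\theta$. The product vanishes unless, for each $j$, the $j$-th probe is preceded by exactly $j+1$ separators. A prenecklace must also start with $a$. So we only need skeletons of the form
$$a\,x\ \ a\,p_1G_{g_1}s_1\ \ a\,p_2G_{g_2}s_2\ \cdots\ a\,p_rG_{g_r}s_r,$$
where $x,p_j,s_j$ are words of plain letters, of total length $d^2$. For such a skeleton, the product equals $\prod_j\varphi_{g_j}(j)$.

The word $xa$ contains no probe, and $p_jG_{g_j}$ contains no separator. Hence neither is a prefix of the other. It follows that the words with this skeleton are prenecklaces if and only if
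\begin{equation}\label{eq:cond}
p_jG_{g_j}\succ xa\qquad\text{for }j=1,\ldots,r.
\end{equation}
This condition never compares two probes. So the $\prod_g\ell_g!$ choices of linear orders contribute equally and cancel the factor $1/\prod_g\ell_g!$. We conclude that the coefficient of $R^r$ is the sum of $\prod_j\varphi_{g_j}(j)$ over the skeletons of the above form that satisfy \eqref{eq:cond}.

We evaluate this sum in three steps. First, the words $s_j$ do not occur in \eqref{eq:cond}. Summing over their letters gives the factor $h^{|s_1|+\cdots+|s_r|}$. Since $q$ divides $h$, we may assume that all $s_j$ are empty.

Second, fix $x$ and all $p_j$, and sum over each $g_j$. If $p_j$ is not a proper prefix of $x$, then \eqref{eq:cond} does not depend on $g_j$, and the sum is zero by \eqref{eq:tele}. Otherwise $p_j=x_{(\pi(j)-1)}$ for some $\pi(j)\in\{1,\ldots,|x|\}$. The condition then reads $G_{g_j}>x[\pi(j)]$. By \eqref{eq:tele}, the sum is $1$ if $j$ belongs to the label of $x[\pi(j)]$, and $0$ otherwise.

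Third, fix $|x|$ and the map $\pi$, and sum over the letters of $x$. By \eqref{eq:edge}, the result is
$$\prod_{i=1}^{|x|}[\pi^{-1}(i)\in E].$$
It equals $1$ exactly when $|x|=d$ and the fibres of $\pi$ list the edges of a perfect matching in some order. In that case the number of plain letters is $d+2(0+1+\cdots+(d-1))=d^2$, as required. Each perfect matching is therefore counted $d!$ times.
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:main})]
For $R=1,\ldots,r+1$, the alphabet above can be built in time polynomial in $q$. Lemma~\ref{lem:moments} gives the values $\Psi(R)$. Interpolation and Lemma~\ref{lem:match} then give the number of perfect matchings modulo $q$, since $d!$ is invertible in $\F_q$. We do this for the first $r$ primes greater than $\max(\sigma,8(K+1)\theta^3)$. By Chebyshev's estimates, they are bounded by a polynomial in $r$. Their product exceeds $r^r$, which bounds the number of perfect matchings. The Chinese remainder theorem recovers that number exactly.
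\end{proof}

\section{Decoding the Grandmama de Bruijn Sequence}\label{sec:debruijn}
We call the roots that are concatenated to form $\GM_n$ its \emph{pieces}. Each Lyndon word of length $n$ is a piece. Since $\GM_n$ is a de Bruijn sequence \cite{Grandmama}, such a word occurs nowhere else in it.

\begin{theorem}\label{thm:decode}
For every $\sigma\ge2$, computing $\pos(w)$ is $\SP$-hard, even if $w$ is required to be a Lyndon word.
\end{theorem}
\begin{proof}
Let $(m,s)$ be padded, with $N(m,s)>0$, and put $n=m+|s|$. The necklaces with suffix $s$ are consecutive in colex order, and all of them are Lyndon words. They form $N(m,s)$ consecutive pieces of length $n$. If $\lambda$ and $\lambda'$ are the first and the last of them, found by Fact~\ref{fct:ends}, then
$$N(m,s)=1+\frac{\pos(\lambda')-\pos(\lambda)}n.$$
The theorem follows from Lemma~\ref{lem:main}.
\end{proof}

To handle single symbols, we need to know that pieces of length $n$ are never far apart.

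\begin{fact}\label{fct:pieces}
Of any two consecutive pieces in the list defining $\GM_n$, at least one has length $n$.
\end{fact}
\begin{proof}
Let $w'$ immediately precede $w$ in the colex list of necklaces, and let $\lambda'$ and $\lambda$ be their roots. Suppose that both roots are shorter than $n$, so that they have length at most $n/2$. Write $w=\lambda^k$.

As $w\ne0^n$, the word $0^{|\lambda|}\lambda^{k-1}$ is a Lyndon word by Fact~\ref{fct:pad}(b), and it precedes $w$. Hence $w'$ also ends with $\lambda^{k-1}$. This common suffix has length at least $n/2$, so both roots are suffixes of it. If their lengths differed, the longer root would have the length of the shorter one as a period, contrary to Fact~\ref{fct:known}(a). So $\lambda=\lambda'$ and $w=w'$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:symbol}
For every $\sigma\ge2$, computing the $k$-th symbol of $\GM_n$ from $n$ and $k$ is $\SP$-hard.
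\end{theorem}
\begin{proof}
For a position $k$, consider the first piece of length $n$ that starts at or after $k$. By Fact~\ref{fct:pieces}, if it exists, it lies within the $3n$ symbols starting at $k$. We read these symbols, stopping at the end of $\GM_n$, and recognize the piece as the first factor of length $n$ that is a Lyndon word. This piece is nondecreasing in colex order as $k$ grows. For a Lyndon word $\lambda$ of length $n$, binary search finds the largest $k$ for which the piece is $\lambda$, and this $k$ equals $\pos(\lambda)$. Now apply Theorem~\ref{thm:decode}.
\end{proof}

Conversely, both tasks are easy if $\FP=\SP$. For any $w\in\Sigma^n$, the total length of the roots of the necklaces preceding $w$ is the number of words whose least rotation precedes $w$. This is a $\SP$ function. If it is computable in polynomial time, binary search over $w$ gives the $k$-th symbol, and decoding becomes an NP search problem.

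\section{Ranking Lyndon Words of Fixed Content}\label{sec:content}
We now return to the lexicographic order and let the alphabet be part of the input. The \emph{content} of a word records how many times each letter occurs in it.

\begin{theorem}\label{thm:content}
Computing the lexicographic rank of a Lyndon word among the Lyndon words of the same content is $\SP$-complete, and the corresponding unranking problem is $\SP$-hard. The same holds for necklaces.
\end{theorem}
\begin{proof}
Membership in $\SP$ and the reduction from ranking to unranking are as in Section~\ref{sec:comb}. Take a graph with vertices $1,\ldots,r$, where $r=2d$, and edges $\varepsilon_1,\ldots,\varepsilon_h$. Put $\varepsilon_0=\emptyset$. We use the alphabet
$$a<p<c<y_1<\cdots<y_r<b.$$
Let $w_j$ be a word in the letters $y_i$ that contains each $y_i$ exactly $1+[i\in\varepsilon_j]-[i\in\varepsilon_{j-1}]$ times. The word
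$$x=a\,p\,w_1p\,w_2p\cdots w_hp\,b$$
is a Lyndon word, since it starts with its only letter $a$. By Lemma~\ref{lem:split}(a), if $\mu$ avoids $b$, then $x\mu$ is a Lyndon word exactly when $\mu\in C(x)^*$. A word with a single $b$ is not a proper power, so the same condition characterizes necklaces.

\begin{claim}
With a ranking oracle, one can count in polynomial time the words $\mu\in C(x)^*$ of any given content without the letter $b$.
\end{claim}

To see this, note that the corresponding words $x\mu$ are consecutive in their list. It suffices to find the first and the last of them. A content is attained in $C(x)^*$ if and only if it has at least as many letters greater than $p$ as letters $a$. This is necessary because a code word containing $a$ contains it once and ends with a letter greater than $p$. It is sufficient because $a$ followed by any letter greater than $p$ is a code word, and so is every single letter other than $a$. With this test we build the smallest and the largest $\mu$ greedily, one code word at a time. This proves the claim.

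Now treat the letters as commuting variables, and consider only code words that avoid $b$. Those of length one add up to $c+S$, where $S=p+y_1+\cdots+y_r$. The others add up to $a(cF+F')$, where $F'$ involves neither $a$ nor $c$, and
$$F=\sum_{j=0}^hp^j\prod_{i=1}^ry_i^{\,j+[i\in\varepsilon_j]}.$$
Indeed, beyond the first position of $x$, the letter $c$ can replace only a letter $p$.

The words $\mu$ with $d$ letters $a$ thus have generating function $(cF+F')^d(1-S-c)^{-d-1}$. For $t\ge d$, its coefficient of $c^t$ is
\begin{equation}\label{eq:content}
\sum_{i=0}^d\binom diF^i(F')^{d-i}\binom{t-i+d}{d}(1-S)^{-(t-i+d+1)}.
\end{equation}
Fix a monomial of degree $D$ in $p,y_1,\ldots,y_r$. Its coefficient in \eqref{eq:content} is a polynomial in $t$ over $\mathbb Q$, of degree at most $d+D$. By the claim, we can interpolate this polynomial and evaluate it at $t=-1$. At that point $\binom{t-i+d}{d}$ vanishes for $i<d$, and \eqref{eq:content} reduces to $(-1)^dF^d$.

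We can therefore compute the coefficient of $p^k(y_1\cdots y_r)^{k+1}$ in $F^d$ for each $k\le dh$. It counts the tuples $(j_1,\ldots,j_d)$ with sum $k$ for which $\varepsilon_{j_1},\ldots,\varepsilon_{j_d}$ cover every vertex exactly once. Summing over $k$ gives $d!$ times the number of perfect matchings.
\end{proof}

\section{Conclusions}
The lexicographic and colex lists of Lyndon words are both easy to generate, and both give de Bruijn sequences with simple successor rules. Unless $\FP=\SP$, only the first supports polynomial-time ranking, unranking, decoding or access to a given symbol, even over two letters. The same obstruction applies to the bounded-weight Grandmama sequences considered in \cite{GS} when the weight bound is part of the input, since they include $\GM_n$.

Our reductions use many oracle queries and increase the input size by a polynomial of large degree. They leave open the best exact running time for these problems, as well as their complexity on random inputs.

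\end{document}
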